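\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The minimal varieties of arbitrary proper central exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\ge1$ we classify the varieties of associative algebras, over a field of characteristic zero, that are minimal of proper central exponent $d$. Each is generated by a verbally prime algebra, or by a block triangular algebra with verbally prime blocks whose two outer diagonal blocks are identified or replaced by zero. The list has no repetitions. It has $1,3,6,12,24,46,82,\dots$ members for $d=1,2,3,\dots$. Earlier work treated $d=2$ and, apart from two undecided algebras, $d=3$. We also correct the Benanti--Valenti characterization of proper central exponent greater than two and extend it to every threshold.
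\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a field of characteristic zero. Algebras are associative and need not be unital, polynomials have no constant term, and every variety satisfies a non-trivial identity. We write $G=G_0\oplus G_1$ for the unital Grassmann algebra on countably many generators.

Let $\V=\var(A)$. The codimension $c_n(\V)$ is the dimension of the space of multilinear polynomials in $x_1,\dots,x_n$ modulo $\Id(A)$. Regev's proper central codimension $c_n^\delta(\V)$ is the dimension of the subspace of classes taking only central values on $A$ \cite{Re}. Giambruno and Zaicev \cite{GZ99,GZ18,GZ19} proved that
\[
\exp(\V)=\lim_{n\to\infty} c_n(\V)^{1/n}\qquad\text{and}\qquad \exp^\delta(\V)=\lim_{n\to\infty} c^\delta_n(\V)^{1/n}
\]
exist and are integers. Clearly $\exp^\delta(\V)\le\exp(\V)$. We call $\V$ \emph{$\delta$-minimal of exponent $d$} if $\exp^\delta(\V)=d$ and $\exp^\delta(\U)<d$ for every proper subvariety $\U$.

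\subsection*{Previous results}
For the ordinary exponent, the minimal varieties of exponent at least two are those whose $T$-ideal is a product of verbally prime $T$-ideals \cite{GZ03}. For the proper central exponent the best results known to us are the following.
\begin{itemize}
\item Giambruno, La Mattina and Polcino Milies \cite{GLP} showed that there are exactly three $\delta$-minimal varieties of exponent $2$. They are generated by $G$, by $D=\{a\in UT_3(F):a_{11}=a_{33}\}$ and by $D_0=\{a\in UT_4(F):a_{11}=a_{44}=0\}$.
\item Benanti and Valenti \cite{BV} showed that a variety with $\exp^\delta>2$ contains one of nine algebras $\cA_1,\dots,\cA_9$. They showed that $\cA_1=M_2(F)$ and $\cA_2=M_{1,1}(G)$ generate $\delta$-minimal varieties of exponent $4$, and that $\cA_3,\dots,\cA_7$ generate $\delta$-minimal varieties of exponent $3$. The minimality of $\cA_8$ and $\cA_9$ was left undecided. Analogues for gradings and involutions, again for the threshold two, are in \cite{BVg,BVs}.
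\end{itemize}
References to \cite{BV} are to its arXiv version.

\subsection*{New results}
A \emph{block} is one of Kemer's verbally prime algebras:
\begin{itemize}
\item $M_{k,l}(G)\subseteq M_{k+l}(G)$, where $k\ge l\ge0$ and $k\ge1$, of \emph{size} $k+l$ and \emph{weight} $(k+l)^2$;
\item $M_n(G)$, where $n\ge1$, of size $n$ and weight $2n^2$.
\end{itemize}
Here $M_{k,l}(G)$ consists of the matrices with entries from $G_0$ in the two diagonal squares of orders $k$ and $l$, and entries from $G_1$ elsewhere. The blocks of size one are $G_0$, which is PI-equivalent to $F$, and $G$. We also use the zero subalgebra $0\subset M_1(G)$, with size $1$ and weight $0$.

\begin{definition}
Let $m\ge1$, let $P_1,\dots,P_m$ be blocks, and let $P_0$ be a block or $0$. Put
\[
A(P_0;P_1,\dots,P_m)=\left\{
\begin{pmatrix}
p_0&*&\cdots&*&*\\
&p_1&\cdots&*&*\\
&&\ddots&\vdots&\vdots\\
&&&p_m&*\\
&&&&p_0
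\end{pmatrix}: p_i\in P_i\right\},
\]
where the stars are arbitrary rectangular matrices over $G$. A \emph{model} is either a block, or an algebra $A(P_0;P_1,\dots,P_m)$ in which at least two of $P_0,\dots,P_m$ are non-zero. The weight of the latter is the sum of the weights of $P_0,\dots,P_m$, with $P_0$ counted once. Two models are \emph{equal} if they have the same defining data.
\end{definition}

\begin{theorem}\label{main}
Let $d\ge1$.
\begin{enumerate}
\item Every model $A$ of weight $d$ has $\exp^\delta(A)=\exp(A)=d$.
\item Every variety $\V$ with $\exp^\delta(\V)=d$ contains a model of weight $d$.
\item If $A$ and $A'$ are models of weight $d$ and $A'\in\var(A)$, then $A'=A$.
\end{enumerate}
Consequently, $A\mapsto\var(A)$ is a bijection from the models of weight $d$ onto the $\delta$-minimal varieties of exponent $d$.
\end{theorem}

\begin{corollary}\label{count}
The number $N_d$ of $\delta$-minimal varieties of exponent $d$ is finite. If
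$p(t)=\sum_{n\ge1}\big((\lfloor n/2\rfloor+1)t^{n^2}+t^{2n^2}\big)$, then
\[
\sum_{d\ge1}N_dt^d=\frac{p(t)(1+p(t))}{1-p(t)}
=t+3t^2+6t^3+12t^4+24t^5+46t^6+82t^7+157t^8+\cdots.
\]
Moreover $\var(\cA_8)=\var(\cA_9)$, and this variety is $\delta$-minimal of exponent $3$.
\end{corollary}

The main theorem of \cite{BV} is stated as an equivalence: $\exp^\delta(\V)>2$ if and only if some $\cA_i$ lies in $\V$. The ``if'' direction is false, because $\exp^\delta$ is not monotone under inclusion. Indeed, $\cA_3=\{a\in UT_4(F):a_{11}=a_{44}\}$ is a subalgebra of $UT_4(F)$, which has no proper central polynomials \cite{GZ18}. (The non-monotonicity of $c_n^\delta$ is also noted in \cite[Remark 3.4]{CV}.) No other list of algebras can repair this; see Proposition~\ref{nogo}. The correct equivalence concerns subvarieties, and we prove it for every threshold.

\begin{corollary}\label{threshold}
For an integer $s\ge1$ and a variety $\V$ the following are equivalent.
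\begin{enumerate}
\item[(a)] Some subvariety $\U\subseteq\V$ has $\exp^\delta(\U)>s$.
\item[(b)] $\V$ contains one of the finitely many models of weight $d$ with $s<d\le s+2+\sqrt{8s}$.
\end{enumerate}
For $s=2$ and $s=3$ it suffices in \textup{(b)} to use $M_2(F)$, $M_{1,1}(G)$, and the models of weight $s+1$ whose blocks all have size one. These are eight and twelve algebras, respectively.
\end{corollary}

The models combine the block triangular construction of \cite{GZ03} with the two boundary conditions seen in the examples of \cite{GLP,BV}. Lemma~\ref{extract} generalizes the constructions in Section~4 of \cite{BV}. The polynomials in our Section~\ref{sec:poly} are a variant of Kemer's alternating polynomials \cite{Ke}.

\section{Preliminaries}

The multilinear identities of $A\otimes_F\overline F$ are the $\overline F$-span of those of $A$, and $f$ is central exactly when $[f,x]$ is an identity for a new variable $x$. So extension of scalars preserves $c_n$ and $c_n^\delta$, and it preserves and reflects inclusions of varieties. It also takes each model to the model with the same data. In proving Theorem~\ref{main}(1)--(3) we therefore assume that $F$ is algebraically closed.

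\subsection{Results we use}
For a superalgebra $B$, let $G(B)=(G_0\otimes B^{(0)})\oplus(G_1\otimes B^{(1)})$ be its Grassmann envelope. We write $|b|\in\mathbb Z/2$ for the parity of a homogeneous element, and $B^\#$ for $B$ with an even unit adjoined.

Let $Q=F\oplus Fc$, with $c$ odd and $c^2=1$, and grade $M_n(Q)$ by the parity of its entries. We identify $G(M_n(Q))$ with $M_n(G)$ by $g\otimes c^{|g|}e_{st}\mapsto ge_{st}$. Up to isomorphism, the finite-dimensional simple superalgebras are the following.
\begin{itemize}
\item \emph{Type M.} The subalgebra of $M_{k+l}(Q)$ with basis $\ep_{st}=c^{\tau(s)+\tau(t)}e_{st}$, where $\tau(s)=0$ for $s\le k$ and $\tau(s)=1$ for $s>k$. Its envelope is $M_{k,l}(G)$.
\item \emph{Type Q.} The algebra $M_n(Q)$, with basis $\ep_{st}=e_{st}$ and $c\ep_{st}$. Its envelope is $M_n(G)$.
\end{itemize}
In both cases the dimension equals the weight of the envelope. We use the following published results.

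\begin{enumerate}
\item[(K)] Every variety is generated by $G(B)$ for some finite-dimensional superalgebra $B$. One has $B=\bar B\oplus J(B)$, where $J(B)$ is the graded nilpotent radical and $\bar B=B_1\oplus\dots\oplus B_q$ is a direct sum of simple superalgebras, called the \emph{components} \cite{Ke,GZbook}.
\item[(E)] $\exp(G(B))$ is the maximum of $\dim(B_{i_1}\oplus\dots\oplus B_{i_k})$ over distinct components with $B_{i_1}J(B)\cdots J(B)B_{i_k}\ne0$ \cite{GZ99,GZbook}.
\item[(C)] A sum of distinct components is \emph{centrally admissible} if some multilinear central polynomial of $G(B)$ has a non-zero evaluation in which, for each of these components $B_i$, some variable takes a value in $G(B_i)$. Then $\exp^\delta(G(B))$ is the maximal dimension of a centrally admissible sum \cite{GZ19}.
\item[(P)] Every block has a multilinear central polynomial that is not an identity. This holds for every verbally prime variety; see \cite{Be}, where the result is credited to Kemer.
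\item[(H)] Let $X$ be a superspace whose even and odd parts have dimensions $a$ and $b$. Let $\Sy_k$ permute the factors of $X^{\otimes k}$ with the usual sign rule. The irreducible module indexed by $\lambda\vdash k$ occurs in $X^{\otimes k}$ if and only if the diagram of $\lambda$ does not contain the box $(a+1,b+1)$ \cite{BR}.
\end{enumerate}
In (E) and (C) an empty maximum is $0$.

\subsection{Signs}
Let $b=(b_1,\dots,b_n)$ be a tuple of homogeneous elements of $B$, and let $w$ be a multilinear word in $x_1,\dots,x_n$. Put $\sgn_b(w)=(-1)^{\sum|b_i||b_j|}$, the sum running over the pairs $i<j$ for which $x_j$ precedes $x_i$ in $w$. For a multilinear polynomial $f=\sum_w\alpha_ww$ put
\[
f^*(b)=\sum_w\alpha_w\sgn_b(w)\,w(b).
\]
Then $f(g_1\otimes b_1,\dots,g_n\otimes b_n)=g_1\cdots g_n\otimes f^*(b)$. Hence $f\in\Id(G(B))$ if and only if $f^*$ vanishes on all tuples from a homogeneous basis of $B$.

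For a $T$-ideal $K$, let $K^*(B)$ be the span of all $f^*(b)$ with $f\in K$ multilinear. The last formula shows that, up to sign, $*$ respects products and substitutions of multilinear polynomials in disjoint variables. So $K^*(B)$ is a graded ideal, and the following hold.
\begin{enumerate}
\item[(V1)] $K^*(B)=0$ if and only if $K\subseteq\Id(G(B))$. A graded epimorphism $B\to B'$ maps $K^*(B)$ onto $K^*(B')$.
\item[(V2)] If $K_0\cdots K_r\subseteq\Id(G(B))$, then $K_0^*(B)\cdots K_r^*(B)=0$.
\item[(V3)] If $G(B')\in\var(G(B))$, then $G(K^*(B'))\in\var(G(K^*(B)))$.
\end{enumerate}
For (V3), note that a multilinear $f$ is an identity of $G(K^*(B))$ if and only if $f(f_1,\dots,f_n)\in\Id(G(B))$ for all multilinear $f_i\in K$ in disjoint variables.

\subsection{Notation for the models}
Let $A=A(P_0;P_1,\dots,P_m)$, and write $P_i=G(S_i)$ with $S_i$ simple or zero. Put
\[
r=m+1,\qquad P_r=P_0,\qquad S_r=S_0.
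\]
Then $A=G(R)$, where $R$ is defined like $A$, with $S_i$ in place of $P_i$ and $Q$ in place of $G$. We number the block rows and columns by the \emph{positions} $0,\dots,r$. The submatrix in block row $0$ and block column $r$ is the \emph{corner}.

We have $R=\bar R\oplus J$, where $\bar R=S_0\oplus\dots\oplus S_m$ and $J$ is the strictly block upper triangular part. The ideal $J^r$ lies in the corner, and $J^{r+1}=0$.

Let $E^{ij}_{st}$ be the matrix unit in row $s$ and column $t$ of the $(i,j)$ submatrix. The \emph{standard basis} of $R$ consists of the above bases of $S_0,\dots,S_m$ (the \emph{diagonal} elements) and of the elements $E^{ij}_{st}$, $cE^{ij}_{st}$ with $i<j$. The elements $a_i=E^{i-1,i}_{11}$, $1\le i\le r$, are the \emph{arrows}.

If the model is a block $G(S)$, we put $R=\bar R=S$, $J=0$ and $r=0$. There are then no arrows.

\section{Finding a model in a variety}

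\begin{lemma}\label{extract}
Let $B$ be a superalgebra, let $m\ge1$, and let $e_0,\dots,e_m$ be pairwise orthogonal even idempotents of $B^\#$. For $1\le i\le m$ suppose that $e_i$ is the unit of a graded subalgebra $S_i\subseteq B$ of type M or Q. For $i=0$, either suppose the same or put $S_0=0$. If
\[
e_0Be_1B\cdots Be_mBe_0\ne0,
\]
then $A(G(S_0);G(S_1),\dots,G(S_m))\in\var(G(B))$.
\end{lemma}

\begin{proof}
Write this algebra as $G(R)$, and put $e_r=e_0$. Let $\ep^i_{st}\in B$ be the matrix units of $S_i$. If $S_0=0$, put $\ep^0_{11}=\ep^r_{11}=e_0$. Let $c_i=ce_i$ if $S_i$ has type Q, and $c_i=e_i$ otherwise. Thus $c_i$ commutes with $S_i$, and $c_i^2=e_i$. Since $e_i=\sum_s\ep^i_{s1}\ep^i_{1s}$, the hypothesis gives homogeneous elements
\[
j_i\in\ep^{i-1}_{11}B\ep^i_{11}\quad(1\le i\le r)\qquad\text{with}\qquad z=j_1\cdots j_r\ne0.
\]

Let $f=\sum\alpha_ww$ be multilinear, and suppose $f^*(b)\neq0$ for a tuple $b$ of standard basis elements of $R$. We must show that $f\notin\Id(G(B))$. We may replace $f$ by one of its consequences $xf$, $fy$, $xfy$, evaluating the new variables at suitable $E^{ij}_{st}$. So we may assume that the corner of $f^*(b)$ is non-zero.

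\smallskip\noindent\emph{The evaluation in $R$.}
Some product $w(b)$ has a non-zero corner. Hence the variables with non-diagonal values can be listed as $y_1,\dots,y_\ell$, where $y_k$ has the value $E^{i_{k-1}i_k}_{s_kt_k}$ or $cE^{i_{k-1}i_k}_{s_kt_k}$ and
\[
0=i_0<i_1<\dots<i_\ell=r.
\]
Every other variable has its value in one of $S_{i_0},\dots,S_{i_{\ell-1}}$. Choose $t_0$ and $s_{\ell+1}$ so that the $(t_0,s_{\ell+1})$ entry of the corner of $f^*(b)$ is non-zero.

Call a word \emph{ordered} if it has the form
\[
w=u_0y_1u_1\cdots y_\ell u_\ell,
\]
where $u_k$, for $0<k<\ell$, consists of the variables with values in $S_{i_k}$, and the variables with values in $S_0$ are divided between $u_0$ and $u_\ell$. Only ordered words contribute to the corner. Let $|u_k|$ be the total parity of the values of the letters of $u_k$. The parities $|u_1|,\dots,|u_{\ell-1}|$ and $\gamma=|u_0|+|u_\ell|$ are the same for all ordered words.

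Multiply the values of the letters of $u_k$ in $S_{i_k}$, the empty product being the identity matrix, and then put $c=1$. Let $\nu_k(w)\in\{0,1\}$ be the $(t_k,s_{k+1})$ entry of the result, and let $\nu(w)=\nu_0(w)\cdots\nu_\ell(w)$. The chosen entry of $f^*(b)$ is a power of $c$ times the scalar
\[
\Lambda=\sum_{w\text{ ordered}}\alpha_w\sgn_b(w)\nu(w).
\]
Hence $\Lambda\ne0$.

\smallskip\noindent\emph{An evaluation in $B$.}
Define a homogeneous tuple $b'$ in $B$ as follows. Variables with diagonal values keep those values, now regarded in $S_i\subseteq B$. The variable $y_k$ receives the value
\[
\ep^{i_{k-1}}_{s_k1}\;j_{i_{k-1}+1}\cdots j_{i_k}\;\ep^{i_k}_{1t_k}\;c_{i_k}^{\beta_k},
\]
where $\beta_k=|u_k|$ for $k<\ell$, and $\beta_\ell=\beta\in\{0,1\}$ will be chosen below.

The idempotents $e_{i_0},\dots,e_{i_{\ell-1}}$ are pairwise orthogonal, so $e_0w(b')=0$ unless $w$ is ordered. For an ordered word,
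$\ep^{i_k}_{1t_k}u_k(b')\ep^{i_k}_{s_{k+1}1}=\nu_k(w)\ep^{i_k}_{11}c_{i_k}^{|u_k|}$. Therefore
\begin{equation}\label{word}
\ep^0_{1t_0}\,w(b')\,\ep^0_{s_{\ell+1}1}=\nu(w)\,c_0^{|u_0|}\,z\,c_0^{|u_\ell|+\beta}.
\end{equation}

We now compare signs. In passing from $b$ to $b'$, only the parities of the values of the $y_k$ can change. Let $\Delta\in\mathbb Z/2$ be the sum of these changes. The order of $y_k$ relative to another variable is the same in all ordered words, unless that variable has its value in $S_0$. Such a variable precedes every $y_k$ if it lies in $u_0$, and follows every $y_k$ if it lies in $u_\ell$. Thus
\begin{equation}\label{sign}
\sgn_{b'}(w)=\kappa\,(-1)^{\Delta|u_\ell|}\sgn_b(w)
\end{equation}
for all ordered $w$, with $\kappa=\pm1$ independent of $w$. Put $v=\ep^0_{1t_0}f^*(b')\ep^0_{s_{\ell+1}1}$. It suffices to make $v$ non-zero.

Suppose first that $S_0$ is zero or has type M. Then $c_0=e_0$. The parity $|u_\ell|$ is constant on the ordered words with $\nu(w)\ne0$: it is $0$ if $S_0=0$, and $\tau(t_\ell)+\tau(s_{\ell+1})$ in type M. By \eqref{word} and \eqref{sign}, $v=\pm\Lambda z\ne0$.

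Now suppose that $S_0$ has type Q. The map $\theta(x)=c_0xc_0$ on $e_0Be_0$ satisfies $\theta^2=1$. Write $z=z_0+z_1$ with $\theta(z_\eta)=(-1)^\eta z_\eta$, and choose $\eta$ with $z_\eta\ne0$. Since $c_0$ is odd, we can choose $\beta$ so that $\Delta=\eta$. Then
\[
\kappa\,c_0^{\gamma}\,v\,c_0^{\beta}=\sum_{w\text{ ordered}}\alpha_w\sgn_b(w)\nu(w)\,(-1)^{\eta|u_\ell|}\,\theta^{|u_\ell|}(z).
\]
The component of this element in the $(-1)^\eta$-eigenspace of $\theta$ is $\Lambda z_\eta\neq0$. So $v\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(2)}]
Write $\V=\var(G(B))$ as in (K). Let $1_i$ be the unit of $B_i$, and put $1_0=1-\sum_{i\ge1}1_i\in B^\#$. By (C) there is a centrally admissible sum $C=\bigoplus_{i\in\Omega}B_i$ of the maximal dimension $d$. If $|\Omega|=1$, then $G(C)$ is a block of weight $d$ in $\V$. So assume $|\Omega|\ge2$.

Let $f$ be a multilinear central polynomial showing that $C$ is centrally admissible. By multilinearity, $f^*(b)\ne0$ for a homogeneous tuple $b$ with two properties: every entry lies in some space $1_iB1_j$, and for each $i\in\Omega$ one \emph{marked} variable has its value in $B_i$.

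Since $f$ is central, $f^*(b)$ commutes with $1_1,\dots,1_q$, and hence with $1_0$. So $1_jf^*(b)1_j\ne0$ for some $j\in\{0,\dots,q\}$. Choose a word $w$ with $1_jw(b)1_j\ne0$.

We claim that $j\in\Omega\cup\{0\}$. Otherwise the first letter $x$ of $w$, whose value lies in $1_jB$, is not marked. Substitute $x'x$ for $x$ in $f$, and give $x'$ the value $1\otimes1_j$. The new polynomial is central and has the same non-zero value. So $C\oplus B_j$ is centrally admissible, contradicting maximality.

Put $e_0=1_j$. Put $S_0=B_j$ if $j\ne0$, and $S_0=0$ if $j=0$. List the components $B_i$ with $i\in\Omega\setminus\{j\}$ as $S_1,\dots,S_m$, in the order in which their marked variables occur in $w$. Let $e_1,\dots,e_m$ be their units. Then
\[
e_0B^\#e_1B^\#\cdots B^\#e_mB^\#e_0\ne0.
\]
Adjacent idempotents here are orthogonal, so $B^\#$ can be replaced by $B$. Lemma~\ref{extract} now gives a model of weight $\dim C=d$ in $\V$.
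\end{proof}

\section{Polynomials that force radical substitutions}\label{sec:poly}

The group $\Sy_n$ acts on the right on the $n$th tensor power of a superspace by
\[
(b_1\otimes\dots\otimes b_n)\sigma=\sgn_b(x_{\sigma(1)}\cdots x_{\sigma(n)})\;b_{\sigma(1)}\otimes\dots\otimes b_{\sigma(n)}.
\]
This is the action in (H).

\begin{lemma}\label{read}
Let $G(R)$ be a model. Let $b_1,\dots,b_n$ be a list containing each arrow exactly once, whose other terms are diagonal standard basis elements. Let $\pi\in F\Sy_n$ satisfy $(b_1\otimes\dots\otimes b_n)\pi\ne0$. Then there is a multilinear polynomial $h$, in $x_1,\dots,x_n$ and further variables, with the following properties.
\begin{enumerate}
\item[(a)] Some evaluation of $h^*$ in $R$ with $x_i=b_i$ is a non-zero scalar multiple of $E^{0r}_{11}$ or of $cE^{0r}_{11}$.
\item[(b)] In any superalgebra, $h^*$ vanishes whenever the values $v_i$ of the $x_i$ satisfy $(v_1\otimes\dots\otimes v_n)\pi=0$.
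\end{enumerate}
\end{lemma}

\begin{proof}
Expand $(b_1\otimes\dots\otimes b_n)\pi=\sum_v\lambda_vv$ in the tensor basis. Every $v=v_1\otimes\dots\otimes v_n$ that occurs is a rearrangement of the $b_i$. Fix one of them, $u=u_1\otimes\dots\otimes u_n$, with $\lambda_u\ne0$. Multiplying $\pi$ on the right by a permutation does not change the set of tensors it kills. So, if $r>0$, we may assume that the factors of $u$ come in this order: those from $S_0$, then $a_1$, those from $S_1$, then $a_2$, and so on, ending with $a_r$.

Let $\Gamma$ be the set of indices $i$ for which $u_i$ is diagonal. Let $\Gamma_Q\subseteq\Gamma$ consist of those for which $u_i$ lies in a component of type Q. Write $\pi=\sum\alpha_\sigma\sigma$ and put
\[
h=\sum_\sigma\alpha_\sigma\prod_{i=1}^n\big(y_i\,x_{\sigma(i)}\,z_i\big),
\]
where $y_i$ and $z_i$ are omitted for $i\notin\Gamma$.

Fix homogeneous values of the $y_i$ and $z_i$, denoted by the same letters. The value of $h^*$ at $x_i=v_i$ is then $\Phi((v_1\otimes\dots\otimes v_n)\pi)$, where $\Phi$ is the linear map
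\[
\Phi(v_1\otimes\dots\otimes v_n)=(-1)^{\sum_i|v_i|\left(|y_i|+\sum_{j<i}(|y_j|+|z_j|)\right)}\prod_{i=1}^n(y_iv_iz_i).
\]
Omitted variables count as even here. This proves (b).

For $i\in\Gamma$, the element $u_i$ is $\ep_{st}$ or $c\ep_{st}$ in some component. In that component take
\[
y_i=\ep_{1s},\quad z_i=\ep_{t1}\quad(i\notin\Gamma_Q),\qquad
y_i=c^{\eta_i}\ep_{1s},\quad z_i=c^{\eta_i}\ep_{t1}\quad(i\in\Gamma_Q),
\]
where $\eta\in(\mathbb Z/2)^{\Gamma_Q}$ is a parameter.

Let $v$ be a rearrangement of the $b_i$ with $\Phi(v)\ne0$. An arrow is killed by multiplication on both sides by elements of one component. So the arrows occupy the places outside $\Gamma$, and by triangularity they occur in the order $a_1,\dots,a_r$. It follows that $v_i=u_i$ for $i\notin\Gamma_Q$, and $v_i\in\{u_i,cu_i\}$ for $i\in\Gamma_Q$.

A tensor $v$ of this form is determined by the vector $(|v_i|)_{i\in\Gamma_Q}$. For each such $v$, the product $\prod_i(y_iv_iz_i)$ is $E^{0r}_{11}$ or $cE^{0r}_{11}$. So our value of $h^*$ is a homogeneous element of $QE^{0r}_{11}$. On putting $c=1$, its coefficient becomes
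\[
\sum_v\pm\lambda_v\,(-1)^{\sum_{i\in\Gamma_Q}\eta_i|v_i|},
\]
where the sum is over these tensors $v$ and the signs $\pm$ do not depend on $\eta$. This is a linear combination of distinct characters of $(\mathbb Z/2)^{\Gamma_Q}$, and the coefficient for $v=u$ is non-zero. So it is non-zero for some $\eta$, which proves (a).
\end{proof}

\begin{lemma}\label{force}
Let $G(R)$ be a model of weight $d$ with $r\ge2$ arrows. Let $B$ be a finite-dimensional superalgebra with $\dim\bar B=d$. Then there is a multilinear polynomial $h$ such that:
\begin{enumerate}
\item[(a)] some evaluation of $h^*$ in $R$, with all the arrows among the values of the variables, is a non-zero scalar multiple of $E^{0r}_{11}$ or of $cE^{0r}_{11}$;
\item[(b)] all values of $h^*$ in $B$ lie in $J(B)^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(a,b)$ and $(a',b')$ be the even and odd dimensions of $\bar B$ and $\bar R$, respectively. Let $\lambda$ be the rectangle with $a+1$ rows and $b+1$ columns. Put $k=(a+1)(b+1)$, and let $e_\lambda\in F\Sy_k$ be the corresponding central idempotent. By (H), $e_\lambda$ kills $\bar B^{\otimes k}$.

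Let $\mu$ be $\lambda$ with the box $(a+1,b+1)$ removed. Since $a'+b'=a+b$, the box $(a'+1,b'+1)$ is not in $\mu$. So $\mu$ occurs in $\bar R^{\otimes(k-1)}$.

Fix an arrow $a_i$. The tensors with one factor $a_i$ and $k-1$ factors in $\bar R$ span the $\Sy_k$-module induced from the $\Sy_{k-1}$-module $\bar R^{\otimes(k-1)}$. By the branching rule, $\lambda$ occurs in it. So $t_ie_\lambda\ne0$ for some tensor $t_i$ whose factors are $a_i$ and $k-1$ diagonal standard basis elements.

Apply Lemma~\ref{read} to $t_1\otimes\dots\otimes t_r$ and to $\pi=e_\lambda\otimes\dots\otimes e_\lambda\in F[\Sy_k^r]\subseteq F\Sy_{kr}$. This gives (a). To check (b), it suffices to substitute homogeneous elements of $\bar B\cup J(B)$. If one of the $r$ groups of $k$ variables takes all its values in $\bar B$, the result is zero by Lemma~\ref{read}(b). Otherwise at least $r$ values lie in $J(B)$.
\end{proof}

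The next fact is well known \cite{Ke,GZ03}, and it also follows quickly from Lemma~\ref{read}.

\begin{lemma}\label{blocks}
If $P$ and $P'$ are blocks of the same weight and $P'\in\var(P)$, then $P'=P$.
\end{lemma}

\begin{proof}
Write $P=G(S)$ and $P'=G(S')$, and let $(a,b)$ and $(a',b')$ be the even and odd dimensions of $S$ and $S'$. Such a pair is $(k^2+l^2,2kl)$ or $(n^2,n^2)$. It determines the block, since $(k+l)^2\neq2n^2$. So if $P'\ne P$, then $a'>a$ or $b'>b$. Let $\lambda$ be the rectangle with $a+1$ rows and $b+1$ columns. By (H), $e_\lambda$ kills $S^{\otimes|\lambda|}$ but not $(S')^{\otimes|\lambda|}$. Lemma~\ref{read} then gives an identity of $P$ that fails in $P'$.
\end{proof}

\section{Central polynomials of the models}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(1)}]
Let $A=G(R)$ have weight $d$. By (E), $\exp(A)=d$. By (C), it remains to show that $\bar R$ is centrally admissible. If $A$ is a block, this is (P).

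Otherwise take $h$ from Lemma~\ref{force} with $B=R$. All values of $h$ on $A$ lie in the corner. For each $i\in\{1,\dots,r\}$ with $S_i\ne0$, replace a variable $x$ that is evaluated at $a_i$ by a product $xx'$, and evaluate $x'$ at the unit of $S_i$. The non-zero evaluation of $h$ now involves every component. If $P_0=0$, the corner annihilates $A$ on both sides. Then $h$ is central, and we are done.

Let $P_0\ne0$ have size $n$, and identify the corner of $A$ with $M_n(G)$. An element of $A$ acts on the corner, on either side, through its diagonal entry $p_0\in P_0$. So an element of the corner is central in $A$ if it commutes with $P_0$. By (P), choose a multilinear central polynomial $q(x_1,\dots,x_k)$ of $P_0$ that is not an identity. Using disjoint variables, put
\[
f=q(yhz,x_2,\dots,x_k).
\]
Every value of $f$ on $A$ is a corner element $q(Y,p_2,\dots,p_k)$, with $Y\in M_n(G)$ and $p_2,\dots,p_k\in P_0$.

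\smallskip\noindent\emph{The polynomial $f$ is central.}
If $Y\in P_0$, then $q(Y,p_2,\dots,p_k)$ commutes with $P_0$. This settles type Q. In type M we have $M_n(G)=P_0\oplus P_0^-$, where the entries of $P_0^-$ have the parities opposite to those of $P_0$. Let $Y\in P_0^-$ and $p\in P_0$. Choose a Grassmann generator $\xi$ that occurs in none of $Y,p,p_2,\dots,p_k$, and put
\[
\omega=\xi\sum_s(-1)^{\tau(s)}e_{ss}.
\]
Then $\omega$ commutes with $P_0$, and $\omega Y\in P_0$. Hence
\begin{equation}\label{omega}
\omega\,q(Y,p_2,\dots,p_k)=q(\omega Y,p_2,\dots,p_k)
\end{equation}
is central in $P_0$, and so $\omega\,[q(Y,p_2,\dots,p_k),p]=0$. The commutator does not involve $\xi$, so it is zero.

\smallskip\noindent\emph{The polynomial $f$ has a non-zero evaluation involving every component.}
Choose $p_i=g_ie_{s_it_i}\in P_0$, where the $g_i$ are Grassmann monomials, with $q(p_1,\dots,p_k)\ne0$. This value stays non-zero if $g_1$ is replaced by any monomial of the same parity that shares no generator with $g_2,\dots,g_k$.

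Take the evaluation of $h$ above, using new Grassmann generators. Evaluate $y$ and $z$ at elements of $G(S_0)$ that are new Grassmann monomials times $e_{s_11}$ and $e_{1t_1}$. Then $yhz$ takes a value $Y=\alpha ge_{s_1t_1}$, where $\alpha\in F^\times$ and $g$ is a monomial sharing no generator with $g_2,\dots,g_k$.

If $|g|=|g_1|$, then $q(Y,p_2,\dots,p_k)\ne0$. In type Q we can arrange $|g|=|g_1|$ by choosing the parity of the value of $y$. In type M, if $|g|\ne|g_1|$, then $\omega Y=\pm\alpha\xi ge_{s_1t_1}$ has the required parity. The right side of \eqref{omega} is then non-zero, so again $q(Y,p_2,\dots,p_k)\ne0$.
\end{proof}

\section{Models of equal weight are incomparable}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(3)}]
Let $A=G(R)$ and $A'=G(R')$ have weight $d$, and let $A'\in\var(A)$. Primes denote the data of $A'$.

\smallskip\noindent\emph{Step 1: $r'\le r$.}
If $r'>r$, then $r'\ge2$. Apply Lemma~\ref{force} to the model $G(R')$ with $B=R$. It gives a non-identity $h$ of $A'$ such that the values of $h^*$ in $R$ lie in $J^{r'}=0$. This contradicts $A'\in\var(A)$.

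\smallskip\noindent\emph{Step 2: comparing the components.}
For an integer $t\ge1$, let $W(t)$ be the total dimension of the components of $R$ that have dimension at least $t$. Define $W'(t)$ in the same way. We claim that
\begin{equation}\label{dom}
W'(t)\le W(t).
\end{equation}
For $t=1$ both sides equal $d$. For $t\ge2$, let $K$ be the $T$-ideal of the direct sum of the finitely many blocks of weight less than $t$. By (V1), $K^*(R)$ lies in the sum of $J$ and the components of dimension at least $t$. Hence $\exp(G(K^*(R)))\le W(t)$.

The variety defined by $K$ has exponent less than $t$. So if $\dim S'_j\ge t$, then $K^*(S'_j)\ne0$, and by simplicity $S'_j=K^*(S'_j)\subseteq K^*(R')$. Being an ideal, $K^*(R')$ also contains the matrix units $E^{ij}_{11}$, $i<j$, that join these components. By (E), $\exp(G(K^*(R')))\ge W'(t)$. Now (V3) gives \eqref{dom}.

If $A$ is a block, then so is $A'$, by Step 1. If $A'$ is a block, then so is $A$, by \eqref{dom} with $t=d$. In either case Lemma~\ref{blocks} finishes the proof. From now on neither is a block. Let $d_k$ $(0\le k\le r)$ and $d'_j$ $(0\le j\le r')$ be the weights of $P_k$ and $P'_j$. We call them the weights of the positions. Then
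\begin{equation}\label{total}
\sum_{k=0}^rd_k=d+d_0,\qquad\sum_{j=0}^{r'}d'_j=d+d'_0.
\end{equation}

\smallskip\noindent\emph{Step 3: cutting $R'$ into intervals.}
For a non-empty interval $T\subseteq\{0,\dots,r'\}$, restriction to the block rows and columns in $T$ is a graded homomorphism. Let $R'[T]$ be the image of $R'$. We construct consecutive, possibly empty, intervals $T_0,\dots,T_r$ that partition $\{0,\dots,r'\}$ and satisfy
\begin{equation}\label{piece}
G(R'[T_k])\in\var(P_k)\quad\text{whenever }T_k\ne\emptyset.
\end{equation}

Let $I_k=\Id(P_k)$; this is the whole free algebra if $P_k=0$. A product $X_0\cdots X_r$ of block upper triangular matrices with positions $0,\dots,r$ is zero if, for every $k$, the $(k,k)$ submatrix of $X_k$ is zero. Hence $I_0\cdots I_r\subseteq\Id(A)\subseteq\Id(A')$. By (V2), the ideals $L_k=I_k^*(R')$ satisfy $L_0\cdots L_r=0$.

Let $U_0$ be the graded right $R'$-module of all row vectors over $Q$, and put $U_{k+1}=U_kL_k$. These graded submodules decrease, and $U_{r+1}=0$. Let $\ell_k$ be the least position in which some vector of $U_k$ has a non-zero coordinate, with $\ell_k=r'+1$ if $U_k=0$. Then $0=\ell_0\le\dots\le\ell_{r+1}=r'+1$. Put
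\[
T_k=\{j:\ell_k\le j<\ell_{k+1}\}.
\]

We claim that $U_k$ contains $v$ or $cv$ for every coordinate vector $v$ in a position at least $\ell_k$. If $U_k\neq0$, take a homogeneous $u\in U_k$ with a non-zero coordinate in position $\ell_k$. That coordinate is a scalar multiple of $1$ or $c$. Multiplying $u$ by non-diagonal basis elements shows that $U_k$ contains all vectors supported in later positions. After subtracting such a vector, we may assume that $u$ is supported in position $\ell_k$. If $S'_{\ell_k}=0$, this position has size one and the claim follows. Otherwise it follows on multiplying $u$ by the matrix units of $S'_{\ell_k}$.

Suppose that an element of $L_k$ had a non-zero $(i,j)$ submatrix with $i,j\in T_k$. By the claim, some vector of $U_{k+1}$ would have a non-zero coordinate in position $j<\ell_{k+1}$, which is impossible. So $L_k$ maps to zero in $R'[T_k]$, and (V1) gives \eqref{piece}.

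No $T_k$ is the whole of $\{0,\dots,r'\}$, since $\exp(A')=d>d_k$. So the diagonal submatrices of $R'[T_k]$ vary independently. By (E) and \eqref{piece},
\begin{equation}\label{ineq}
\sum_{j\in T_k}d'_j\le d_k\qquad(0\le k\le r).
\end{equation}
Summing over $k$ and using \eqref{total}, we get $d'_0\le d_0$.

\smallskip\noindent\emph{Step 4: $d'_0=d_0$.}
Suppose that $d'_0<d_0$. Let $N$ and $N'$ be the numbers of components of $R$ and $R'$. Since $d_0>0$, we have $N=r$, so $N'\le r'\le r=N$. On the other hand,
\[
N=\sum_{t\ge1}\frac{W(t)-W(t+1)}t=d-\sum_{t\ge2}\frac{W(t)}{t(t-1)},
\]
and likewise for $N'$. By \eqref{dom}, $N'\ge N$, with equality only if $W'=W$. Therefore $W'=W$ and $N'=r'$. So for each $t$ the algebras $R$ and $R'$ have the same number $n_t$ of components of dimension $t$. Also $d'_0>0$, so every position of $R'$ has positive weight.

We prove the following for all $t\ge d_0$, by downward induction on $t$.
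\begin{quote}
For every position $j$ of $R'$ of weight $t$, there is $k$ with $0<k<r$, $d_k=t$ and $T_k=\{j\}$.
\end{quote}
This is vacuous for $t>d$. Assume it for all $t'>t$. For such $t'$ we have $t'>d_0>d'_0$, so $R$ and $R'$ each have exactly $n_{t'}$ positions of weight $t'$. By the induction hypothesis, every $T_k$ with $d_k=t'$ therefore consists of a single position of weight $t'$.

Now let $d'_j=t$ and $j\in T_k$. The preceding sentence gives $d_k\le t$. By \eqref{ineq} and the positivity of the weights, $d_k=t$ and $T_k=\{j\}$. Since $t>d'_0$, we have $0<j<r'$. A non-empty $T_0$ contains $0$, and a non-empty $T_r$ contains $r'$. So $0<k<r$, which completes the induction.

Take $t=d_0$. The $n_t$ positions of $R'$ of weight $t$ give $n_t$ distinct indices $k$ with $0<k<r$ and $d_k=t$. But there are only $n_t-1$ such indices, because $S_0$ is one of the $n_t$ components of $R$ of dimension $t$. This contradiction proves $d'_0=d_0$.

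\smallskip\noindent\emph{Step 5: conclusion.}
By \eqref{total}, equality now holds in \eqref{ineq} for every $k$. So each $T_k$ with $d_k>0$ contains a position of positive weight. The numbers of positions of positive weight in $R$ and $R'$ are $r+1$ and $r'+1$ if $d_0>0$. They are $r-1$ and $r'-1$ if $d_0=0$. Since $r'\le r$, it follows that $r'=r$ and that each such $T_k$ contains exactly one position of positive weight.

The intervals are consecutive, so that position is $k$, and $d'_k=d_k$. The block $P'_k$ is a quotient of $G(R'[T_k])$, so $P'_k\in\var(P_k)$ by \eqref{piece}. Lemma~\ref{blocks} gives $P'_k=P_k$. Hence $A'=A$.
\end{proof}

\section{The classification and its consequences}

The field $F$ is again an arbitrary field of characteristic zero.

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $\V$ be $\delta$-minimal of exponent $d$. By (2) it contains a model $A$ of weight $d$. By (1), $\exp^\delta(A)=d$, so $\V=\var(A)$.

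Conversely, let $A$ be a model of weight $d$, and let $\U\subseteq\var(A)$ have $\exp^\delta(\U)\ge d$. Since $\exp^\delta(\U)\le\exp(\U)\le\exp(A)=d$, we have $\exp^\delta(\U)=d$. By (2), $\U$ contains a model of weight $d$, and by (3) that model is $A$. So $\U=\var(A)$. Together with (1), this shows that $\var(A)$ is $\delta$-minimal. Injectivity follows from (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
The series $p(t)$ counts the blocks by weight. Every sequence $(P_1,\dots,P_k)$ of $k\ge2$ blocks gives two models, $A(P_1;P_2,\dots,P_k)$ and $A(0;P_1,\dots,P_k)$. Every model that is not a block arises exactly once in this way. So the generating function is $p+2p^2/(1-p)=p(1+p)/(1-p)$.

The algebras $\cA_8$ and $\cA_9$ of \cite{BV} are the Grassmann envelopes of
\[
B=\operatorname{span}\{e_{11}+e_{44},\ e_{22}+e_{33},\ e_{23}+e_{32},\ e_{12},\ e_{13},\ e_{24},\ e_{34},\ e_{14}\}\subset M_4(F),
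\]
with the elementary gradings given by $(0,0,1,0)$ and $(0,0,1,1)$, respectively. The components of $B$ are $F(e_{11}+e_{44})$ and a copy of $Q$ with $c=e_{23}+e_{32}$. Since $e_{12}e_{24}\ne0$, Lemma~\ref{extract} shows that $A(G_0;G)$ lies in both $\var(\cA_8)$ and $\var(\cA_9)$.

Conversely, write $A(G_0;G)=G(R)$. The radical of $R$ has basis $a_1$, $a_1c$, $a_2$, $ca_2$, $a_1a_2$, $a_1ca_2$. Identify $\bar R$ with $\bar B$ and send $a_1$ to $e_{12}$. Send $a_2$ to $e_{24}$ for the first grading, and to $e_{34}$ for the second. In each case this defines a graded epimorphism $R\to B$. Hence $\var(\cA_8)=\var(A(G_0;G))=\var(\cA_9)$.
\end{proof}

Thus the six $\delta$-minimal varieties of exponent $3$ are generated by
\[
A(G_0;G_0,G_0),\quad A(G;G_0),\quad A(G_0;G),\quad A(0;G_0,G_0,G_0),\quad A(0;G_0,G),\quad A(0;G,G_0).
\]

\begin{proof}[Proof of Corollary~\ref{threshold}]
By Theorem~\ref{main}(1), (b) implies (a). Assume (a). By Theorem~\ref{main}(2), $\V$ contains a model of weight greater than $s$. Choose one, $A$, of least weight $d>s$. We construct a model $A'$ of smaller weight $d'$ that embeds in $A$.
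\begin{itemize}
\item Suppose some block has size $n\ge2$. Delete its last row and column, in both copies if it is $P_0$. In type M we get $d-d'=2n-1$ and $d'\ge(n-1)^2$. In type Q we get $d-d'=4n-2$ and $d'\ge2(n-1)^2$.
\item Otherwise, if some block is $G$, replace it by $G_0$. Then $d-d'=1$.
\item Otherwise all blocks are $G_0$. Delete $P_m$ if $d\ge3$, and take $A'=G_0$ if $d=2$. Again $d-d'=1$.
\end{itemize}
In every case $d\le d'+2+\sqrt{8d'}$. By the choice of $A$ we have $d'\le s$, which gives (b).

In the first case $A$ contains $M_2(F)$ or $M_{1,1}(G)$, and both have $\exp^\delta=4$. In the other two cases $d=s+1$ and all blocks have size one. This proves the refinement for $s=2,3$. The integers $3$ and $4$ have three and five compositions into parts $1$ and $2$, and each composition gives two models. So the lists have $2+6$ and $2+10$ members.
\end{proof}

Finally, subvarieties cannot be avoided in Corollary~\ref{threshold}.

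\begin{proposition}\label{nogo}
Every variety is contained in a variety with no proper central polynomials. Hence, for any $s\ge0$, no class of algebras has the property that $\exp^\delta(\V)>s$ if and only if $\V$ contains a member of the class.
\end{proposition}

\begin{proof}
Let $A$ be a PI-algebra, and put $T=A^\#e_{11}+A^\#e_{12}\subset M_2(A^\#)$. The algebra $A^\#$ satisfies a non-trivial identity $f$, and then $T$ satisfies $fx$ for a new variable $x$. Also $A$ embeds in $T$. If $ae_{11}+be_{12}$ is central in $T$, commuting it with $e_{11}$ gives $b=0$, and commuting it with $e_{12}$ gives $a=0$. So every central polynomial of $T$ is an identity.

For the second statement, take $A$ to be a model of weight $s+1$. A class with the stated property would have a member in $\var(A)$, and hence in $\var(T)$. But $\exp^\delta(T)=0$.
\end{proof}

\end{document}
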